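# A shorter recipe for quantum graphical languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ZX-, ZW- and ZH-calculi are all built on a structure called a $Z^*$-algebra. Carette and Jeandel listed the $Z^*$-algebras on a qubit by solving systems of polynomial equations and sorting the solutions. Is this computation needed? We show that it is not. The complete list, phases included, follows from three observations: copyable states are closed under product, up to transposition they span the space, and a non-scalar $2\times2$ involution is recognised by its trace and determinant.

&nbsp;

Linear maps on qubits can be drawn as graphs in the ZX-calculus [5], the ZW-calculus [7] or the ZH-calculus [2]. Each of these languages has two kinds of vertices, which come from two Frobenius algebras tied together by a bigebra rule. Carette and Jeandel [3] turned this pattern into the notion of *$Z^*$-algebra*. Their main theorem lists all $Z^*$-algebras on $\mathbb C^2$, and shows that phase shifts of $ZX$, $ZH$, $ZW$ (in either order) and of a degenerate $ZZ$ exhaust the possibilities.

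Their proof, the only earlier one we know of, works with structure constants. It solves five polynomial systems to find the two-dimensional algebras, their automorphisms and the solutions of the bigebra rule. It then sorts twelve candidate products by hand, and finally solves five matrix equations for the phases.

This article proves the same theorem without those systems and without the enumeration. Call a state $v$ *copyable* if $\Delta v=v\otimes v$. When copyable states span the space, the bigebra rule just says that they are closed under product, and the unit law leaves four multiplication tables: $Z$, $X$, $H$ and $W$. When they do not span it, we show that they do after transposition. The admissible phases are then read from a trace and a determinant. The proof uses only elementary linear algebra and assumes no earlier classification.

Several ingredients are classical. Copyable states are the group-like elements of coalgebra theory [11], together with $0$. Their closure under product was used by Coecke, Duncan, Kissinger and Wang to classify strongly complementary observables [6]. In dual form it underlies Zhou's description of weak bialgebra structures on $\mathbb K^n$ [12], and weak bialgebras of dimension two are listed in [4]. These works impose axioms on the unit and co-unit that $ZW$ does not satisfy. Our square-zero computation in Lemma 7 is the smallest instance of the usual argument for Cartier's theorem on group schemes [9]. The description of all Frobenius structures on a given algebra is standard [1, 8] and is also a step in [3].

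The first two sections fix the setting and define $Z^*$-algebras. The third states the classification and compares the two proofs, and the fourth discusses the limits of the method. The complete proof is in Appendix A.

## 1 Diagrams as matrices

Let $V=\mathbb C^2$, with basis $|0\rangle,|1\rangle$. A morphism $n\to m$ of the prop $\mathbf{Qubits}$ is a linear map $V^{\otimes n}\to V^{\otimes m}$, and $\sigma$ denotes the swap of $V\otimes V$. Two structures on $V$ are *isomorphic* if a single invertible map $V\to V$ carries all the operations of one to those of the other. Bases are not required to be orthogonal.

We write $f^T$ for the transpose of $f$. Transposition turns diagrams upside down, and sends isomorphic structures to isomorphic structures.

## 2 Graphical structures

The definitions below are those of [3], written with elements instead of diagrams.

### 2.1 Halves of spiders

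**Definition 1 (monoid, co-monoid, phase).** A **monoid** $(\mu,\eta)$ is a commutative, associative, unital algebra structure on $V$. We write $xy$ for the product and $\mathbf 1$ for the unit, and multiply factorwise in $V\otimes V$. A **co-monoid** $(\Delta,\epsilon)$ is the transpose of a monoid. A **phase** of a monoid is an invertible linear map $\alpha$ with $\alpha(xy)=x\,\alpha(y)$.

Taking $y=\mathbf 1$ shows that the phases are the multiplications by invertible elements. The co-unit law $(\epsilon\otimes\mathrm{id})\Delta=\mathrm{id}$ makes $\Delta$ injective. Since $\mu$ determines $\eta$ and $\Delta$ determines $\epsilon$, we often omit units and co-units.

**Example 2 (copy and co-copy).** A basis $(e_0,e_1)$ defines a **copy** co-monoid, $\Delta e_i=e_i\otimes e_i$, and a **co-copy** monoid, $e_i^2=e_i$ and $e_0e_1=0$. The transpose of a copy is the co-copy of the dual basis, and conversely.

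### 2.2 A single spider

**Definition 3 (Frobenius algebra).** A monoid and a co-monoid form a **Frobenius algebra** $F=(\mu,\eta,\Delta,\epsilon)$ if
$$\Delta(xy)=(x\otimes\mathbf 1)\,\Delta(y)=\Delta(x)\,(\mathbf 1\otimes y).\tag{F}$$
Its **cup** is the bilinear form $\nu(x,y)=\epsilon(xy)$, and its **cap** is the tensor $\delta=\Delta(\mathbf 1)$.

We view $\nu$ and $\delta$ as symmetric $2\times2$ matrices. They satisfy
$$\Delta(x)=(x\otimes\mathbf 1)\,\delta\qquad\text{and}\qquad\delta=\nu^{-1}.\tag{1}$$
The first identity is (F) with $y=\mathbf 1$. Applying $\epsilon\otimes\mathrm{id}$ to it gives the second.

Transposition exchanges the two equalities in (F), so $F^T=(\Delta^T,\epsilon^T,\mu^T,\eta^T)$ is again a Frobenius algebra. Given phases $\alpha$ and $\beta$, the **phase shifts** of $F$ are
$$F^\alpha=(\alpha\mu,\ \alpha^{-1}\eta,\ \Delta,\ \epsilon),\qquad F_\beta=(\mu,\ \eta,\ \Delta\beta,\ \epsilon\beta^{-1}).$$

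### 2.3 A pair of spiders

A co-monoid and a monoid form a **bigebra pair** $(\Delta,\mu)$ if
$$\Delta(xy)=\Delta(x)\,\Delta(y),\qquad\text{that is,}\qquad\Delta\mu=(\mu\otimes\mu)(\mathrm{id}\otimes\sigma\otimes\mathrm{id})(\Delta\otimes\Delta).\tag{B}$$
The second form shows that $(\mu^T,\Delta^T)$ is then a bigebra pair as well.

**Definition 4 ($Z^*$-algebra).** Two Frobenius algebras $F$ and $G$ are **compatible** if $\delta_G\nu_F=\delta_F\nu_G$ as matrices. They form a **$Z^*$-algebra** $FG$ if they are compatible and $(\Delta_F,\mu_G)$ is a bigebra pair.

The matrix $D=\delta_G\nu_F$ is the **dualizer**. By (1) its inverse is $\delta_F\nu_G$, so compatibility means $D^2=I$.

## 3 Classification of $Z^*$-algebras in Qubits

The classification refers to four Frobenius algebras, with the following products.

| | $\lvert0\rangle\cdot\lvert0\rangle$ | $\lvert0\rangle\cdot\lvert1\rangle$ | $\lvert1\rangle\cdot\lvert1\rangle$ | co-copy of the basis $f_0,\ f_1$ |
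|---|---|---|---|---|
| $Z$ | $\lvert0\rangle$ | $0$ | $\lvert1\rangle$ | $\lvert0\rangle,\ \ \lvert1\rangle$ |
| $X$ | $\lvert0\rangle$ | $\lvert1\rangle$ | $\lvert0\rangle$ | $\frac12(\lvert0\rangle+\lvert1\rangle),\ \ \frac12(\lvert0\rangle-\lvert1\rangle)$ |
| $H$ | $\lvert0\rangle$ | $\lvert0\rangle$ | $\lvert1\rangle$ | $\lvert0\rangle,\ \ \lvert1\rangle-\lvert0\rangle$ |
| $W$ | $\lvert0\rangle$ | $\lvert1\rangle$ | $0$ | none |

For $Z$, $X$ and $H$, the co-monoid is the copy of $(f_0,f_1)$. The phase $(a,b)$, with $a,b\in\mathbb C^*$, is multiplication by $a(f_0+bf_1)$.

For $W$, the co-monoid is $\mu_W^T$ with $|0\rangle$ and $|1\rangle$ exchanged:
$$\Delta_W|0\rangle=|01\rangle+|10\rangle,\qquad\Delta_W|1\rangle=|11\rangle,\qquad\epsilon_W=\langle1|.$$
The phase $(a,b)$, with $a\in\mathbb C^*$ and $b\in\mathbb C$, is multiplication by $a(|0\rangle+b|1\rangle)$.

In each case this lists all the invertible elements, hence all the phases. The normalisations are those of [3].

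**Theorem 5 (Carette and Jeandel [3]).** *Up to isomorphism, the $Z^*$-algebras in $\mathbf{Qubits}$ are exactly the following, where $a,b\in\mathbb C^*$ and the signs are independent:*

1. $Z^{(a,\,b/a)}Z_{(\pm1/a,\,\pm a/b)}$;
2. $Z^{(a,\,\pm1)}X_{(\pm2/a,\,1)}$, $\quad Z^{(a/b,\,b^2)}X_{(2/a,\,-1)}\quad$ *and* $\quad Z^{(a,\,-1)}X_{(2b/a,\,1/b^2)}$;
3. $Z^{(a,\,1/(b^2-1))}H_{(b/a,\,(1-b^2)/b^2)}$, *with* $b^2\ne1$;
4. $Z^{(a,\,1/b^2)}W_{(b/a,\,0)}$;
5. $W^{(a,\,0)}Z_{(b/a,\,1/b^2)}$.

Appendix A keeps the three stages of the original proof: find the bigebra pairs, complete each half to a Frobenius algebra, and impose compatibility. Here is what changes.

- **Bigebra pairs.** Most of the work in [3] is spent here. Study's classification of two-dimensional algebras [10] and the two automorphism groups take three systems of six equations. Rule (B) gives two more systems, of nine equations each. One has twelve solutions of rank two, which are reduced to seven by symmetry and then to four by testing associativity. Lemmas 6 and 7 replace all of this. No automorphism group is computed, no candidate is discarded, and the fifth pair is the transpose of the fourth.
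- **Completions.** The argument in [3] is diagrammatic and holds in any prop. For vector spaces it suffices to use that the cup is non-degenerate.
- **Compatibility.** In [3], the dualizer is compared entry by entry with its inverse. We never invert it, and use its trace and determinant instead. The two-parameter $ZX$ families then appear as the two factors of a trace.

## 4 Future works

The proof uses only two properties of $\mathbb C$: square roots exist, and $2\ne0$. In characteristic two Lemma 7 fails, as shown by $x^2=0$, $\Delta(\mathbf 1)=\mathbf 1\otimes\mathbf 1$ and $\Delta(x)=x\otimes\mathbf 1+\mathbf 1\otimes x$. It would be interesting to study the corresponding calculus.

For qudits, rule (B) for a copy co-monoid still says that the basis, together with $0$, is closed under product. However, transposition no longer reduces everything to this case. The direct sum of $(\Delta_Z,\mu_W)$ and its transpose is a four-dimensional bigebra pair with neither a copy nor a co-copy. A classification in higher dimension will have to account for such mixed pairs.

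## A Proofs

### A.1 Classification of bigebra pairs

**Lemma 6.** *Up to isomorphism, the bigebra pairs whose co-monoid is a copy are exactly $(\Delta_Z,\mu_Z)$, $(\Delta_Z,\mu_X)$, $(\Delta_Z,\mu_H)$ and $(\Delta_Z,\mu_W)$.*

*Proof.* Let $\Delta$ copy the basis $(e_0,e_1)$. The state $se_0+te_1$ is copyable iff $s^2=s$, $t^2=t$ and $st=0$, so the copyable states are $0$, $e_0$ and $e_1$. Since $\Delta(e_i)\Delta(e_j)=e_ie_j\otimes e_ie_j$, rule (B) holds iff every product $e_ie_j$ lies in $\{0,e_0,e_1\}$. The four tables have this property.

Conversely, assume that it holds. Expanding $\mathbf 1$ in the basis shows that $e_i=\mathbf 1e_i$ is a linear combination of $e_i^2$ and $e_0e_1$. Both lie in $\{0,e_0,e_1\}$, so one of them equals $e_i$.

If $e_0e_1=0$, this gives $e_i^2=e_i$ for both $i$, which is $Z$. Otherwise, number the basis so that $e_0e_1=e_1$. Then $e_0^2=e_0$, and the three values $e_0$, $0$, $e_1$ of $e_1^2$ give $X$, $W$ and $H$ respectively, the last with $e_0=|1\rangle$ and $e_1=|0\rangle$. ∎

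**Lemma 7.** *In a bigebra pair, the monoid is a co-copy or the co-monoid is a copy.*

*Proof.* Take a basis $(\mathbf 1,x)$. After completing the square and rescaling, $x^2=\mathbf 1$ or $x^2=0$. In the first case $\mu$ is the co-copy of the basis $\frac12(\mathbf 1\pm x)$.

In the second case $V\otimes V=\mathbb C[y,z]/(y^2,z^2)$, where $y=x\otimes\mathbf 1$ and $z=\mathbf 1\otimes x$. An element of this ring is nilpotent if its constant term is zero, and invertible otherwise. By (B) and injectivity, $\Delta(\mathbf 1)$ is a non-zero idempotent. It is therefore invertible, and so equals $\mathbf 1\otimes\mathbf 1$. Next, $\Delta(x)$ is symmetric, and has square zero by (B). Thus
$$\Delta(x)=\lambda(y+z)+\kappa\,yz,\qquad 0=\Delta(x)^2=2\lambda^2yz.$$
Hence $\Delta(x)=\kappa\,x\otimes x$, and $\kappa\neq0$ by injectivity. So $\Delta$ copies the basis $(\mathbf 1,\kappa x)$. ∎

**Corollary 8.** *Up to isomorphism, the bigebra pairs are the four of Lemma 6 and $(\Delta_W,\mu_Z)$.*

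*Proof.* The pair $(\Delta_W,\mu_Z)$ is the transpose of $(\Delta_Z,\mu_W)$ with $|0\rangle$ and $|1\rangle$ exchanged, so it satisfies (B).

Let $(\Delta,\mu)$ be a bigebra pair in which $\Delta$ is not a copy. By Lemma 7, $\mu^T$ is a copy, so Lemma 6 applies to $(\mu^T,\Delta^T)$. The monoid $\Delta^T$ is not a co-copy, which leaves only $(\Delta_Z,\mu_W)$. Transposing back gives $(\Delta,\mu)\cong(\Delta_W,\mu_Z)$. ∎

### A.2 From half a spider to a spider

**Lemma 9.** *Let $F$ be a Frobenius algebra. The Frobenius algebras with the same monoid as $F$ are exactly the $F_\beta$. Those with the same co-monoid are exactly the $F^\alpha$.*

*Proof.* A phase $\beta$ is a multiplication, so (F) gives
$$\Delta\beta=(\beta\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\beta)\Delta.\tag{2}$$
The map $\Delta\beta$ is co-commutative. By (2) it has co-unit $\epsilon\beta^{-1}$ and is co-associative, both sides of that law being $(\Delta\otimes\mathrm{id})\Delta\beta^2$. It satisfies (F) because $\beta(xy)=x\beta(y)=\beta(x)y$. So $F_\beta$ is a Frobenius algebra.

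Let $F'$ be any Frobenius algebra with the monoid of $F$. As $\nu$ is non-degenerate, there is $u\in V$ with $\epsilon'(x)=\epsilon(ux)$ for all $x$. As $\nu'(x,y)=\nu(ux,y)$ is also non-degenerate, multiplication by $u$ is invertible. Its inverse is a phase $\beta$. Now $F'$ and $F_\beta$ have the same product and co-unit, hence the same cup, and so they are equal by (1).

Transposing (2) shows that the transpose of a phase of $F$ is a phase of $F^T$, and the converse follows by symmetry. Since $(F^\alpha)^T=(F^T)_{\alpha^T}$, the second claim is the first one applied to $F^T$. ∎

### A.3 Proof of Theorem 5

By Corollary 8 and Lemma 9, the pairs of Frobenius algebras satisfying the bigebra condition are, up to isomorphism, exactly
$$Z^\alpha Z_\beta,\qquad Z^\alpha X_\beta,\qquad Z^\alpha H_\beta,\qquad Z^\alpha W_\beta,\qquad W^\alpha Z_\beta,$$
with arbitrary phases. It remains to decide when $D^2=I$. By the Cayley–Hamilton identity this equation reads $(\operatorname{tr}D)\,D=(1+\det D)\,I$, which forces $D$ to be scalar if $\operatorname{tr}D\neq0$. Therefore
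$$D^2=I\quad\iff\quad D=\pm I,\ \text{ or }\ \operatorname{tr}D=0\text{ and }\det D=-1.\tag{3}$$

Write $\alpha=(p,q)$, $\beta=(r,s)$ and $t=pr$. The cup $\epsilon\alpha\mu$ is $p\left(\begin{smallmatrix}1&0\\0&q\end{smallmatrix}\right)$ for $Z^\alpha$ and $p\left(\begin{smallmatrix}q&1\\1&0\end{smallmatrix}\right)$ for $W^\alpha$. The cap $\Delta(\beta\mathbf 1)$ is $r(f_0f_0^T+s\,f_1f_1^T)$ for $Z_\beta$, $X_\beta$ and $H_\beta$, and $r\left(\begin{smallmatrix}0&1\\1&s\end{smallmatrix}\right)$ for $W_\beta$. Multiplying cap by cup gives:

$$
\begin{array}{c|c|c|c}
 & D & \operatorname{tr}D & \det D\\ \hline
ZZ & t\begin{pmatrix}1&0\\0&qs\end{pmatrix} & t(1+qs) & t^2qs\\[3mm]
ZX & \dfrac t4\begin{pmatrix}1+s&q(1-s)\\1-s&q(1+s)\end{pmatrix} & \dfrac t4(1+q)(1+s) & \dfrac{t^2qs}4\\[3mm]
ZH & t\begin{pmatrix}1+s&-qs\\-s&qs\end{pmatrix} & t(1+s+qs) & t^2qs\\[3mm]
ZW & t\begin{pmatrix}0&q\\1&qs\end{pmatrix} & tqs & -t^2q\\[3mm]
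WZ & t\begin{pmatrix}q&1\\s&0\end{pmatrix} & tq & -t^2s
\end{array}
$$

All parameters are non-zero, except possibly the second coordinate of a phase of $W$. In the last three rows the lower left entry of $D$ is thus non-zero, so only the second alternative of (3) can occur. Each row now gives the corresponding item of the theorem.

1. **$ZZ$.** The matrix is diagonal, so $D^2=I$ iff $t=\pm1$ and $qs=\pm1$. Put $a=p$ and $b=pq$.

2. **$ZX$.** We have $D=\pm I$ iff $s=q=1$ and $t=\pm2$, which is $Z^{(a,1)}X_{(\pm2/a,1)}$ with $a=p$. The trace vanishes iff $s=-1$ or $q=-1$.
   - If $s=-1$, then $\det D=-1$ reads $q=4/t^2$. With $a=2/r$ and $b=2/t$, this is $Z^{(a/b,b^2)}X_{(2/a,-1)}$.
   - If $q=-1$, it reads $s=4/t^2$. With $a=p$ and $b=t/2$, this is $Z^{(a,-1)}X_{(2b/a,1/b^2)}$. The values $b=\pm1$ give the remaining entries $Z^{(a,-1)}X_{(\pm2/a,1)}$.

3. **$ZH$.** The conditions are $qs=-1/t^2$ and $s=-1-qs$. As $s\neq0$, they amount to $t^2\ne1$, $s=(1-t^2)/t^2$ and $q=1/(t^2-1)$. Put $a=p$ and $b=t$.

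4. **$ZW$.** The conditions are $s=0$ and $q=1/t^2$. Put $a=p$ and $b=t$.

5. **$WZ$.** The conditions are $q=0$ and $s=1/t^2$. Put $a=p$ and $b=t$.

Each condition is necessary and sufficient, and each change of parameters is invertible. So every $Z^*$-algebra is isomorphic to one in the list, and every entry of the list is a $Z^*$-algebra. ∎
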